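\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mach}{\epsilon_{\mathrm{mach}}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Th}{\boldsymbol{\Theta}}
\newcommand{\tT}{\widetilde{\mathbf{T}}}
\newcommand{\tV}{\widetilde{\mathbf{V}}}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{requirement}{Requirement}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\title{A Short Proof of the Stability of the Lanczos Method\\ for Matrix Functions}
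\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lanczos method approximates $f(\bv{A})\bv{x}$, for symmetric $\bv{A}$, about as well as a polynomial can approximate $f$ on an interval containing the spectrum of $\bv{A}$. Musco, Musco, and Sidford showed that this remains true in floating point arithmetic with logarithmically many bits. Their proof combines Paige's theorem on the location of the computed Ritz values, a stability analysis of the Chebyshev recurrence, and an error analysis of a divide-and-conquer eigensolver.

We give a short, self-contained proof that assumes none of these. The Ritz values are located by an induction on a single matrix identity. The effect of rounding on a polynomial is bounded by dividing that polynomial by a linear factor. For the runtime, an eigensolver built from bisection and plane rotations suffices. The resulting error and runtime bounds are slightly stronger than the original ones.
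\end{abstract}

\section{Introduction}

Many computations call for $f(\bv{A})\bv{x}$, where $\bv{A}\in\R^{n\times n}$ is a large symmetric matrix and $f$ is a function such as the exponential, the inverse, or the sign. The Lanczos method \cite{Lan50} treats all such functions in the same way. Using $k$ products with $\bv{A}$, it builds a matrix $\bv{Q}\in\R^{n\times k}$ and a symmetric tridiagonal $\bv{T}\in\R^{k\times k}$, and it returns $\bv{y}=\norm{\bv{x}}\,\bv{Q}f(\bv{T})\bv{e}_1$. Without rounding errors,
\begin{align}\label{eq:exact}
\norm{f(\bv{A})\bv{x}-\bv{y}}\le 2\norm{\bv{x}}\cdot\min_{\deg p<k}\ \sup_{t\in[\lmin(\bv{A}),\lmax(\bv{A})]}|f(t)-p(t)|.
\end{align}
The usual proof of \eqref{eq:exact} relies on $\bv{Q}$ having orthonormal columns. On a real computer these columns can be nearly linearly dependent, so a different argument is needed.

\section{Our contributions}

Building on work of Paige \cite{Pai76,Pai80} and of Druskin and Knizhnerman \cite{DK91}, Musco, Musco, and Sidford proved a floating point version of \eqref{eq:exact} that accounts for every step of the algorithm \cite[Theorem 1]{MMS18}. We give a simpler proof of their theorem.

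\subsection{Function approximation in finite precision}

We prove the result in the following form.

\begin{theorem}[Stability of Lanczos for Matrix Functions]\label{thm:main}
Let $\bv{A}\in\R^{n\times n}$ be symmetric, $\bv{x}\in\R^n$, $0<\eta\le\norm{\bv{A}}$, and $0<\epsilon\le1$. Suppose that $|f|\le C$ on $\cI=[\lmin(\bv{A})-\eta,\lmax(\bv{A})+\eta]$, and put
\begin{align*}
B=\log_2\frac{2nk\norm{\bv{A}}}{\epsilon\eta},\qquad
\delta_k=\min_{\deg p<k}\ \sup_{t\in\cI}|f(t)-p(t)|.
\end{align*}
With $\Omega(B)$ bits of precision, $k$ iterations of the Lanczos method produce $\bv{y}$ such that
\begin{align}\label{eq:main}
\norm{f(\bv{A})\bv{x}-\bv{y}}\le\big((1+\sqrt{k})\,\delta_k+\epsilon C\big)\norm{\bv{x}}.
\end{align}
The computation takes $O(\mv(\bv{A})k+k^2B)$ operations, where $\mv(\bv{A})\ge n$ is the cost of one product with $\bv{A}$.
\end{theorem}

The statement in \cite{MMS18} has $7k$ in place of $1+\sqrt{k}$ and an extra $kB^2$ in the runtime, so it follows from Theorem \ref{thm:main}. (The factor $2$ in our $B$ only ensures $B\ge1$.) We prove \eqref{eq:main} for every backward stable way of diagonalizing $\bv{T}$, which includes the algorithm of Gu and Eisenstat \cite{GE95} used in \cite{MMS18}. We do not assume that $f$ is continuous or that $k\le n$.

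\subsection{Techniques and comparison to prior work}

Like earlier proofs, ours starts from Paige's bounds on the errors made in one iteration \cite{Pai76}, which we rederive in Lemma \ref{lem:local}. Three tasks then remain.

\medskip\noindent\textbf{Locating the eigenvalues of $\bv{T}$.}
Since $f$ is arbitrary outside $\cI$, one must show that the eigenvalues of $\bv{T}$, the Ritz values, lie in $\cI$. This is a theorem of Paige \cite{Pai80}, which \cite{MMS18} cites without proof. The simplest earlier proof we know is due to Chen \cite{Che26}; see also \cite{Kny26}. Starting from a nilpotent contraction introduced by Paige \cite{Pai09}, Chen lifts the Lanczos vectors to orthonormal vectors in $\R^{n(k+1)}$. He bounds the residual of the lifted recurrence and removes it by a symmetric perturbation of $\bv{I}\otimes\bv{A}$. This gives a backward stability theorem in the style of Greenbaum \cite{Gre89}, from which the location of the Ritz values follows.

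Theorem \ref{thm:main} needs much less than backward stability. Lemma \ref{lem:ritz} keeps two ideas from this line of work: Paige's commutator relation for the strict upper triangle $\bv{U}$ of $\bv{Q}^T\bv{Q}$, and the change of variables $\bv{I}+\bv{U}$ that underlies \cite{Pai09,Che26}. We apply them directly to the quadratic form of $\bv{T}$. The resulting identity \eqref{eq:key} carries a bound on one leading block of $\bv{T}$ over to the next. No lifted vectors, larger matrix, or perturbed problem are constructed.

\medskip\noindent\textbf{Applying polynomials.}
The argument of \cite{DK91,MMS18}, also presented in \cite{Che24}, first treats Chebyshev polynomials. It derives a recurrence for their errors, solves it with Chebyshev polynomials of the second kind, and then expands a general polynomial in the Chebyshev basis. Appendix C of \cite{MMS18} repeats these steps for the error of the eigensolver. Section 6.2 of that paper remarks that a bound on $p'$ ought to explain the stability, but that the authors knew no way to turn this into a proof.

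Lemma \ref{lem:poly} does so with one displayed equation, and it handles both sources of error. Its proof is the divided difference argument behind Kittaneh's inequality $\norm{p(\bv{M})\bv{X}-\bv{X}p(\bv{T})}_F\le\mathrm{Lip}(p)\norm{\bv{M}\bv{X}-\bv{X}\bv{T}}_F$ \cite{Kit85}, together with the observation that the one large term in the Lanczos relation does not reach the first column. Related error formulas for Krylov methods, based on divided differences or resolvents, appear in \cite{Zem07,JL13,CGMM22}.

\medskip\noindent\textbf{Diagonalizing $\bv{T}$.}
The runtime in \cite{MMS18} rests on an error analysis of the Gu--Eisenstat algorithm accelerated by the fast multipole method. To avoid depending on that analysis, Appendix \ref{sec:eig} gives an elementary eigensolver with a complete proof. A reader who is willing to take a fast, backward stable tridiagonal eigensolver as given can skip it.

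\section{Notation and linear algebra preliminaries}

\textbf{Notation.} Matrices and vectors are bold, and $\bv{e}_i$ is a standard basis vector. We write $\norm{\cdot}$ for the Euclidean and spectral norms and $\norm{\cdot}_F$ for the Frobenius norm. Constants in $O(\cdot)$ are absolute. In an equation between vectors or matrices, $O(s)$ denotes a term of norm $O(s)$.

\medskip\noindent\textbf{Matrix functions.} If $\bv{M}=\bv{V}\diag(\lambda_i)\bv{V}^T$ with $\bv{V}$ orthogonal, then $f(\bv{M})=\bv{V}\diag(f(\lambda_i))\bv{V}^T$. In particular, $\norm{f(\bv{M})}=\max_i|f(\lambda_i)|$.

\medskip\noindent\textbf{Polynomials.} We use Markov's inequality \cite[Chapter 5]{BE95}: if $\deg p\le k$, then\footnote{Any fixed power of $k$ would do, and $k^3$ is elementary. On $[-1,1]$, write $p(\cos\theta)=\sum_{j\le k}c_j\cos j\theta$, where $|c_j|\le2\max|p|$. Then differentiate and use $|\sin j\theta|\le j|\sin\theta|$.}
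\begin{align}\label{eq:markov}
\max_{[a,b]}|p'|\le\frac{2k^2}{b-a}\,\max_{[a,b]}|p|.
\end{align}

\section{The Lanczos method in exact arithmetic}

Algorithm \ref{alg} is the variant analyzed in \cite{MMS18}. We assume $\bv{x}\ne\bv{0}$ and write $m$ for the number of iterations performed, so that either $m=k$ or $\beta_{m+1}=0$.

\begin{algorithm}[h]
\caption{Lanczos approximation of $f(\bv{A})\bv{x}$}\label{alg}
\begin{algorithmic}[1]
\STATE $\bv{q}_0\gets\bv{0}$,\quad $\bv{q}_1\gets\bv{x}/\norm{\bv{x}}$,\quad $\beta_1\gets0$
\FOR{$i=1,\ldots,k$}
\STATE $\bv{w}_i\gets\bv{A}\bv{q}_i-\beta_i\bv{q}_{i-1}$,\quad $\alpha_i\gets\bv{q}_i^T\bv{w}_i$
\STATE $\bv{q}_{i+1}\gets\bv{w}_i-\alpha_i\bv{q}_i$,\quad $\beta_{i+1}\gets\norm{\bv{q}_{i+1}}$
\STATE if $\beta_{i+1}=0$, leave the loop; otherwise $\bv{q}_{i+1}\gets\bv{q}_{i+1}/\beta_{i+1}$
\ENDFOR
\STATE $\bv{Q}\gets[\bv{q}_1,\ldots,\bv{q}_m]$
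\STATE $\bv{T}\gets$ the symmetric tridiagonal matrix with diagonal $\alpha_1,\ldots,\alpha_m$ and off-diagonal $\beta_2,\ldots,\beta_m$
\RETURN $\bv{y}=\norm{\bv{x}}\,\bv{Q}f(\bv{T})\bv{e}_1$, evaluated by diagonalizing $\bv{T}$
\end{algorithmic}
\end{algorithm}

In exact arithmetic, \eqref{eq:exact} follows by writing $f=p+(f-p)$ and using three facts: $\norm{\bv{Q}}=1$, the eigenvalues of $\bv{T}$ lie in $[\lmin(\bv{A}),\lmax(\bv{A})]$, and $p(\bv{A})\bv{q}_1=\bv{Q}p(\bv{T})\bv{e}_1$ when $\deg p<k$. Lemmas \ref{lem:local}, \ref{lem:ritz}, and \ref{lem:poly} supply finite precision substitutes for these facts, in that order.

\section{Finite precision preliminaries}

We work in the model of \cite{MMS18}. Each scalar operation has unit cost, overflow and underflow are ignored, and the following two requirements hold.

\begin{requirement}[Scalar operations]\label{req:ops}
The operations $+,-,\times,\div$, square roots, and evaluations of $f$ have relative error at most $\mach$.
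\end{requirement}

\begin{requirement}[Products with $\bv{A}$]\label{req:mv}
The computed value of $\bv{A}\bv{w}$ is within $2n^{3/2}\mach\norm{\bv{A}}\norm{\bv{w}}$ of the true value.
\end{requirement}

The model is invariant under scaling, so from now on we normalize and abbreviate:
\begin{align*}
\norm{\bv{A}}=1,\qquad \omega=n^{3/2}\mach.
\end{align*}
We assume that $k\omega$ is below a small absolute constant. By the textbook bounds \cite[Chapter 3]{Hig02}, for $\bv{a},\bv{b}\in\R^n$ the computed values of $\bv{a}^T\bv{b}$ and $\bv{a}-s\bv{b}$ have errors $O(\omega\norm{\bv{a}}\norm{\bv{b}})$ and $O(\omega(\norm{\bv{a}}+\norm{s\bv{b}}))$. Those of $\norm{\bv{a}}$ and $\bv{a}/s$ have relative error $O(\omega)$.

For the last line of Algorithm \ref{alg}, we ask only for backward stability.

\begin{requirement}[Eigensolver of accuracy $\rho$]\label{req:eig}
The eigensolver returns a diagonal $\Th$ such that $\norm{\bv{T}-\bv{V}\Th\bv{V}^T}\le\rho\norm{\bv{T}}$ for some exactly orthogonal $\bv{V}$. It can compute $\bv{V}\bv{w}$ and $\bv{V}^T\bv{w}$ with error at most $\rho\norm{\bv{w}}$.
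\end{requirement}

The output is then computed from right to left as $\norm{\bv{x}}\,\bv{Q}\bv{V}f(\Th)\bv{V}^T\bv{e}_1$. Solvers such as that of \cite{GE95} return an explicit matrix $\tV$ with $\norm{\tV^T\tV-\bv{I}}\le\rho'$ and $\norm{\bv{T}-\tV\Th\tV^T}\le\rho'\norm{\bv{T}}$ for a small $\rho'$. They meet Requirement \ref{req:eig} with $\rho=O(\rho'+k^{3/2}\mach)$: take $\bv{V}$ to be the orthogonal polar factor of $\tV$, which is within $\rho'$ of $\tV$.

\section{Lanczos in finite precision}

Throughout this section, $\alpha_i$, $\beta_i$, $\bv{w}_i$, and $\bv{T}$ are the computed quantities. The computed Lanczos vectors are written $\hat{\bv{q}}_i$. For the analysis we replace them by exact unit vectors:
\begin{align*}
\bv{q}_1=\bv{x}/\norm{\bv{x}},\qquad \bv{q}_i=\hat{\bv{q}}_i/\norm{\hat{\bv{q}}_i}\quad(i\ge2),\qquad \bv{Q}=[\bv{q}_1,\ldots,\bv{q}_m].
\end{align*}
We set $\bv{q}_0=\bv{0}$, and $\bv{q}_{m+1}=\bv{0}$ if $\beta_{m+1}=0$. Then $\hat{\bv{q}}_i=\bv{q}_i+O(\omega)$ for every $i$.

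\subsection{Starting point: the errors in one iteration}

\begin{lemma}[Local Errors, after \cite{Pai76}]\label{lem:local}
We have $\norm{\bv{Q}}\le\sqrt{k}$ and
\begin{align}\label{eq:rec}
\bv{A}\bv{Q}=\bv{Q}\bv{T}+\beta_{m+1}\bv{q}_{m+1}\bv{e}_m^T+\bv{E},
\end{align}
where, for some $\gamma=O(k\omega)$ and all $i\le m$,
\begin{align*}
\norm{\bv{E}\bv{e}_i}\le\gamma\qquad\text{and}\qquad|\beta_{i+1}\bv{q}_i^T\bv{q}_{i+1}|\le\gamma.
\end{align*}
\end{lemma}

\begin{proof}
First, $\norm{\bv{Q}}\le\norm{\bv{Q}}_F=\sqrt{m}$. Next, $|\alpha_i|$ and $\beta_{i+1}$ are $O(\norm{\bv{w}_i})$, so iteration $i$ gives
\begin{align*}
\bv{w}_i&=\bv{A}\bv{q}_i-\beta_i\bv{q}_{i-1}+O(\omega(1+\beta_i)),\\
\alpha_i&=\bv{q}_i^T\bv{w}_i+O(\omega\norm{\bv{w}_i}),\\
\beta_{i+1}\bv{q}_{i+1}&=\bv{w}_i-\alpha_i\bv{q}_i+O(\omega\norm{\bv{w}_i}).
\end{align*}
The last two lines combine to
\begin{align}\label{eq:proj}
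\beta_{i+1}\bv{q}_{i+1}=(\bv{I}-\bv{q}_i\bv{q}_i^T)\bv{w}_i+O(\omega\norm{\bv{w}_i}).
\end{align}
Hence $\beta_{i+1}\le(1+O(\omega))\norm{\bv{w}_i}\le(1+O(\omega))(1+\beta_i)$. As in \cite{Che26}, we settle for the crude consequence that all $\beta_i$ and $\norm{\bv{w}_i}$ are $O(k)$. Adding the first and third lines now bounds $\bv{E}\bv{e}_i$, and multiplying \eqref{eq:proj} by $\bv{q}_i^T$ bounds $\beta_{i+1}\bv{q}_i^T\bv{q}_{i+1}$.
\end{proof}

\subsection{Locating the Ritz values}

We bound the quadratic form of $\bv{T}$ on the first $j$ coordinates by induction on $j$. The loss of orthogonality may be large, but it enters only through a strictly triangular matrix. That matrix sends the first $j$ coordinates into the first $j-1$, where the bound is already known.

\begin{lemma}[Ritz Values Stay in Range]\label{lem:ritz}
Every eigenvalue of $\bv{T}$ lies in $[\lmin(\bv{A})-12k^2\gamma,\ \lmax(\bv{A})+12k^2\gamma]$.
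\end{lemma}

\begin{proof}
Write $\bv{Q}^T\bv{Q}=\bv{I}+\bv{U}+\bv{U}^T$ with $\bv{U}$ strictly upper triangular, and define the symmetric matrix
\begin{align*}
\bv{H}=\bv{Q}^T\bv{A}\bv{Q}-(\bv{T}+\bv{T}\bv{U}+\bv{U}^T\bv{T}).
\end{align*}
Multiplying \eqref{eq:rec} by $\bv{Q}^T$ shows that
\begin{align*}
\bv{H}=\big(\bv{U}\bv{T}-\bv{T}\bv{U}+\beta_{m+1}\bv{Q}^T\bv{q}_{m+1}\bv{e}_m^T\big)+\bv{Q}^T\bv{E}.
\end{align*}
Since $\bv{T}$ is tridiagonal, the matrix in parentheses is upper triangular, with $i$th diagonal entry $\beta_{i+1}\bv{q}_i^T\bv{q}_{i+1}-\beta_i\bv{q}_{i-1}^T\bv{q}_i$. By Lemma \ref{lem:local}, the entries of $\bv{H}$ on and below the diagonal have magnitude at most $3\gamma$. By symmetry so do the others, and therefore $\norm{\bv{H}}\le3k\gamma$.

For any scalar $\mu$, the definitions of $\bv{U}$ and $\bv{H}$ give, on expanding both sides,
\begin{align}\label{eq:key}
(\bv{I}+\bv{U})^T(\bv{T}-\mu\bv{I})(\bv{I}+\bv{U})
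=\bv{U}^T(\bv{T}-\mu\bv{I})\bv{U}+\bv{Q}^T(\bv{A}-\mu\bv{I})\bv{Q}-\bv{H}.
\end{align}
Let $\cV_j=\mathrm{span}(\bv{e}_1,\ldots,\bv{e}_j)$ and $\mu_j=\lmax(\bv{A})+4j\norm{\bv{H}}$. We claim that $\bv{v}^T\bv{T}\bv{v}\le\mu_j\norm{\bv{v}}^2$ for all $\bv{v}\in\cV_j$. This is trivial for $j=0$.

Given $\bv{v}\in\cV_j$ with $j\ge1$, solve the triangular system $\bv{v}=(\bv{I}+\bv{U})\bv{w}$. Then $\bv{w}\in\cV_j$ and $\bv{U}\bv{w}\in\cV_{j-1}$. Moreover $2\bv{w}^T\bv{v}=\norm{\bv{w}}^2+\norm{\bv{Q}\bv{w}}^2$, so $\norm{\bv{w}}\le2\norm{\bv{v}}$. Evaluate the quadratic forms in \eqref{eq:key} at $\bv{w}$, with $\mu=\mu_{j-1}$. The first term on the right is nonpositive by induction, and the second is nonpositive because $\mu\ge\lmax(\bv{A})$. Thus
\begin{align*}
\bv{v}^T(\bv{T}-\mu_{j-1}\bv{I})\bv{v}\le\norm{\bv{H}}\norm{\bv{w}}^2\le4\norm{\bv{H}}\norm{\bv{v}}^2,
\end{align*}
which proves the claim. Taking $j=m$ bounds $\lmax(\bv{T})$. Since \eqref{eq:key} also holds with $\bv{A},\bv{T},\bv{H}$ replaced by their negatives, the same argument bounds $\lmin(\bv{T})$.
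\end{proof}

\subsection{Applying polynomials}

The next lemma is stated for a general relation of the form \eqref{eq:rec}, because we will use it twice.

\begin{lemma}[Polynomials Are Applied Stably]\label{lem:poly}
Let $\bv{M}$ be symmetric and $\bv{T}\in\R^{m\times m}$ symmetric tridiagonal, both with eigenvalues in an interval $\cI$. Suppose that
\begin{align*}
\bv{M}\bv{X}=\bv{X}\bv{T}+\bv{r}\bv{e}_m^T+\bv{F}.
\end{align*}
Let $p$ be a polynomial with $|p'|\le L$ on $\cI$. If $\deg p<m$ or $\bv{r}=\bv{0}$, then
\begin{align*}
\norm{p(\bv{M})\bv{X}\bv{e}_1-\bv{X}p(\bv{T})\bv{e}_1}\le L\norm{\bv{F}}_F.
\end{align*}
\end{lemma}

\begin{proof}
Let $\bv{M}\bv{u}=\lambda\bv{u}$ with $\norm{\bv{u}}=1$, and factor $p(\lambda)-p(t)=(\lambda-t)g(t)$. By the mean value theorem $|g|\le L$ on $\cI$, so $\norm{g(\bv{T})}\le L$. If $\deg p<m$, then $\deg g<m-1$, and $\bv{e}_m^Tg(\bv{T})\bv{e}_1=0$ because $\bv{T}$ is tridiagonal. So $\bv{r}\bv{e}_m^Tg(\bv{T})\bv{e}_1=\bv{0}$ under either hypothesis, and
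\begin{align*}
\bv{u}^T\big(p(\bv{M})\bv{X}-\bv{X}p(\bv{T})\big)\bv{e}_1
=\bv{u}^T\bv{X}(\lambda\bv{I}-\bv{T})g(\bv{T})\bv{e}_1
=\bv{u}^T(\bv{M}\bv{X}-\bv{X}\bv{T})g(\bv{T})\bv{e}_1
=\bv{u}^T\bv{F}g(\bv{T})\bv{e}_1.
\end{align*}
This has magnitude at most $L\norm{\bv{F}^T\bv{u}}$. Square and sum over an orthonormal eigenbasis of $\bv{M}$.
\end{proof}

\subsection{Completing the proof}

We now restate the theorem with its computational assumptions made explicit.

\begin{restated}
There is an absolute constant $c$ such that, under Requirements \ref{req:ops}--\ref{req:eig} with $\mach,\rho\le2^{-cB}$, the output of Algorithm \ref{alg} satisfies \eqref{eq:main}. With $\Omega(B)$ bits of precision, the eigensolver of Appendix \ref{sec:eig} attains such a $\rho$, and the total cost is $O(\mv(\bv{A})k+k^2B)$.
\end{restated}

\begin{proof}
Recall that $\norm{\bv{A}}=1$. For $c\ge4$, the definition of $B$ gives
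\begin{align}\label{eq:small}
k^4(\omega+\rho)\le2^{4-c}\epsilon\eta.
\end{align}
For large $c$, therefore, $k\omega$ is small and $12k^2\gamma+2\rho\le\eta\le1$. Put $\tT=\bv{V}\Th\bv{V}^T$. Lemma \ref{lem:ritz} gives $\norm{\bv{T}}\le2$, so $\norm{\tT-\bv{T}}\le2\rho$, and the eigenvalues of both $\bv{T}$ and $\tT$ lie in $\cI$.

Let $p$ attain $\delta_k$. Comparison with the zero polynomial shows $\delta_k\le C$, so $|p|\le2C$ on $\cI$. As $\cI$ has length at least $2\eta$, \eqref{eq:markov} gives $|p'|\le L=2Ck^2/\eta$ on $\cI$. Split the error as
\begin{align*}
f(\bv{A})\bv{q}_1-\bv{Q}f(\tT)\bv{e}_1
={}&(f-p)(\bv{A})\bv{q}_1+\bv{Q}\,(p-f)(\tT)\bv{e}_1\\
&+\big[p(\bv{A})\bv{q}_1-\bv{Q}p(\bv{T})\bv{e}_1\big]+\bv{Q}\big[p(\bv{T})\bv{e}_1-p(\tT)\bv{e}_1\big].
\end{align*}
The first two terms have norms at most $\delta_k$ and $\sqrt{k}\,\delta_k$. Lemma \ref{lem:poly} applies to \eqref{eq:rec}, since $m=k$ or $\beta_{m+1}=0$, and bounds the first bracket by $L\sqrt{k}\,\gamma$. With $\bv{M}=\tT$, $\bv{X}=\bv{I}$, and $\bv{r}=\bv{0}$, it bounds the second bracket by $2L\sqrt{k}\,\rho$. Hence
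\begin{align}\label{eq:almost}
\norm{f(\bv{A})\bv{q}_1-\bv{Q}f(\tT)\bv{e}_1}\le(1+\sqrt{k})\,\delta_k+O\big(Ck^4(\omega+\rho)/\eta\big).
\end{align}

It remains to account for rounding in the final products. Since $\norm{f(\Th)}\le C$, the computed value of $\bv{V}f(\Th)\bv{V}^T\bv{e}_1$ is a vector $\bv{z}=f(\tT)\bv{e}_1+O(C(\omega+\rho))$, of norm $O(C)$. The computed sum $\sum_iz_i\hat{\bv{q}}_i$ differs from $\bv{Q}\bv{z}$ by $O(k\omega\sum_i|z_i|)$, and scaling by the computed $\norm{\bv{x}}$ adds relative error $O(\omega)$. So
\begin{align*}
\bv{y}/\norm{\bv{x}}=\bv{Q}f(\tT)\bv{e}_1+O\big(Ck^{3/2}(\omega+\rho)\big).
\end{align*}
By \eqref{eq:small}, this error and the last term of \eqref{eq:almost} sum to at most $\epsilon C$ when $c$ is large. This proves \eqref{eq:main}.

For the cost, take $\mach=2^{-c'B}$ with $c'$ a large enough constant. A machine with more bits also meets Requirements \ref{req:ops} and \ref{req:mv} with this value. Lemma \ref{lem:eig} then gives $\rho\le2^{-cB}$ in $O(k^2B)$ operations, including the two products with $\bv{V}$ and $\bv{V}^T$. Everything else takes $O((\mv(\bv{A})+n)k)$ operations.
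\end{proof}

\section{Conclusions and future work}

Beyond routine rounding bounds, the stability of Lanczos for matrix functions rests on two identities: \eqref{eq:key}, which locates the Ritz values, and the factorization in Lemma \ref{lem:poly}, which controls polynomials. We have not optimized the constant in the $\Omega(B)$ bits. For example, the margin in Lemma \ref{lem:ritz} grows like $k^3$, where Paige's grows like $k^{5/2}$. The factor $\sqrt{k}$ in \eqref{eq:main} comes only from $\norm{\bv{Q}}\le\norm{\bv{Q}}_F$, and we do not know whether it can be replaced by a constant.

\appendix

\section{An elementary tridiagonal eigensolver}\label{sec:eig}

The solver finds the smallest eigenvalue by bisection, splits it off with plane rotations, and repeats. Its ingredients are classical. The analysis of bisection goes back to Kahan \cite{Kah66}, trace bounds like the one below are used for the qd algorithm \cite{FP94}, and Dhillon and Malyshev \cite{DM03} give a related deflation by rotations.

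\begin{lemma}[Bisection and Deflation]\label{lem:eig}
Let $\bv{T}\in\R^{m\times m}$ be symmetric tridiagonal, and let $m^3\mach$ be below a small absolute constant. Under Requirement \ref{req:ops}, Requirement \ref{req:eig} can be met with $\rho=O(\sqrt{m^3\mach})$ in $O(m^2\log(1/\mach))$ operations. Each product with $\bv{V}$ or $\bv{V}^T$ takes $O(m^2)$ operations.
\end{lemma}

\begin{proof}
The case $\bv{T}=\bv{0}$ is trivial. Otherwise, choose units in which the largest entry of $\bv{T}$ has magnitude $1$, so that $1\le\norm{\bv{T}}\le3$. Let $\bv{S}$ be symmetric tridiagonal of order $2\le\ell\le m$, with $\norm{\bv{S}}\le4$. We show how to compute a scalar $\sigma$ and a symmetric tridiagonal $\bv{S}'$ of order $\ell-1$ such that
\begin{align}\label{eq:deflate}
\bv{G}^T\bv{S}\bv{G}=\diag(\sigma,\bv{S}')+O(\sqrt{m\mach}),
\end{align}
where $\bv{G}$ is a product of fewer than $\ell$ exact plane rotations and a permutation.

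\medskip\noindent\textbf{Finding an eigenvalue.}
For a shift $\sigma\in[-5,5]$, compute the pivots
\begin{align*}
d_1=S_{11}-\sigma,\qquad d_{j+1}=(S_{j+1,j+1}-\sigma)-S_{j+1,j}^2/d_j.
\end{align*}
Reject $\sigma$ as soon as a pivot is nonpositive, and accept it if all are positive. The rounding errors in each step amount to relative changes of size $O(\mach)$ in the entries of $\bv{S}-\sigma\bv{I}$ used in that step. So the computed $d_j$ are the exact pivots of a symmetric tridiagonal matrix $\bv{P}=\bv{S}-\sigma\bv{I}+O(\mach)$, and $\sigma$ is accepted exactly when $\bv{P}$ is positive definite.

The shift $-5$ is accepted and $5$ is rejected. Thus $O(\log(1/\mach))$ bisection steps find an accepted shift within $O(\mach)$ of a rejected one. Fix this accepted $\sigma$ and its matrix $\bv{P}$. Then $0<\lmin(\bv{P})=O(\mach)$ and $\norm{\bv{P}}\le10$.

\medskip\noindent\textbf{Finding an eigenvector.}
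We have $\bv{P}=\bv{L}\diag(d_j)\bv{L}^T$, where $\bv{L}$ is unit lower bidiagonal with subdiagonal entries $l_j=P_{j+1,j}/d_j$. Put $\bv{v}_j=\bv{L}^{-T}\bv{e}_j$, $\nu_j=\norm{\bv{v}_j}$, and $\bv{g}_j=\bv{v}_j/\nu_j$. The vector $\bv{v}_j$ has $j$th coordinate $1$ and vanishes beyond it, and
\begin{align}\label{eq:vj}
\bv{v}_{j+1}=\bv{e}_{j+1}-l_j\bv{v}_j,\qquad
\nu_{j+1}^2=1+l_j^2\nu_j^2,\qquad
\bv{P}\bv{v}_j=d_j\bv{e}_j+P_{j+1,j}\bv{e}_{j+1},
\end{align}
with the final term absent when $j=\ell$. Hence $\bv{g}_j^T\bv{P}\bv{g}_j=d_j/\nu_j^2$. The smallest of these numbers is $O(m\mach)$, because
\begin{align*}
\sum_j\nu_j^2/d_j=\tr\bv{P}^{-1}\ge1/\lmin(\bv{P}).
\end{align*}
We know each $l_j$ to relative error $O(\mach)$, and the recurrence for $\nu_j^2$ has no subtractions. So all $\nu_j$ are computed to relative error $O(m\mach)$. Let $t$ be an index minimizing the computed $d_j/\nu_j^2$. Then
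\begin{align}\label{eq:resid}
\norm{\bv{P}\bv{g}_t}^2\le\norm{\bv{P}}\cdot\bv{g}_t^T\bv{P}\bv{g}_t=O(m\mach).
\end{align}

\medskip\noindent\textbf{Deflating.}
Define $\bv{h}_j=c_j\bv{g}_j+s_j\bv{e}_{j+1}$, where
\begin{align*}
(c_j,s_j)=\frac{(1,\ l_j\nu_j)}{\nu_{j+1}}\quad\text{for }j<t,\qquad
(c_j,s_j)=(0,1)\quad\text{for }t\le j<\ell.
\end{align*}
For $j<t$, \eqref{eq:vj} gives $c_j^2+s_j^2=1$ and $\bv{g}_{j+1}=-s_j\bv{g}_j+c_j\bv{e}_{j+1}$. So a plane rotation takes the pair $(\bv{g}_j,\bv{e}_{j+1})$ to $(\bv{h}_j,\bv{g}_{j+1})$. As $\bv{g}_1=\bv{e}_1$, the matrix $\bv{G}=[\bv{g}_t,\bv{h}_1,\ldots,\bv{h}_{\ell-1}]$ is a product of $t-1$ rotations and a permutation.

By \eqref{eq:resid}, the first row and column of $\bv{G}^T\bv{P}\bv{G}$ have norm $O(\sqrt{m\mach})$. The remaining block is tridiagonal, since $\bv{h}_i$ vanishes beyond coordinate $i+1$ while, by \eqref{eq:vj}, $\bv{P}\bv{h}_j$ vanishes before coordinate $j$. Its entries are
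\begin{align*}
\bv{h}_j^T\bv{P}\bv{h}_j&=c_j^2d_j/\nu_j^2+2c_js_jP_{j+1,j}/\nu_j+s_j^2P_{j+1,j+1},\\
\bv{h}_{j-1}^T\bv{P}\bv{h}_j&=s_{j-1}\big(c_jd_j/\nu_j+s_jP_{j+1,j}\big).
\end{align*}
The numbers $c_j$, $s_j$, $1/\nu_j$, $d_j$ and the entries of $\bv{P}$ are all $O(1)$, and are known to within $O(m\mach)$. So the block can be computed to within $O(m\mach)$ in $O(m)$ operations. Adding $\sigma\bv{I}$ to it gives a matrix $\bv{S}'$ satisfying \eqref{eq:deflate}.

\medskip\noindent\textbf{Putting it together.}
Starting from $\bv{S}=\bv{T}$, deflate $m-1$ times, at a cost of $O(m\log(1/\mach))$ each. Let $\Th$ hold the shifts and the final $1\times1$ block. Let $\bv{V}$ be the product of the matrices $\bv{G}$, each padded with an identity block. These matrices are exactly orthogonal, so the errors in \eqref{eq:deflate} add up to $O(\sqrt{m^3\mach})$. This bounds $\norm{\bv{T}-\bv{V}\Th\bv{V}^T}$, and it also shows inductively that $\norm{\bv{S}}\le4$ at every stage.

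To multiply by $\bv{V}$ or $\bv{V}^T$, apply the stored rotations and permutations in turn. There are fewer than $m$ permutations and $m^2$ rotations, and each rotation is applied with normwise relative error $O(m\mach)$. The total relative error is $O(m^3\mach)=O(\sqrt{m^3\mach})$.
\end{proof}

\end{document}
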